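\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Parameter Recovery by Second-Order Perturbation]{Recovering Parameters from Stochastic Airy Spectra: A Proof by Second-Order Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the spectrum of a scalar or multivariate stochastic Airy operator with inverse temperature $\beta$ and $r_0$ Robin boundary conditions. Gaudreau Lamarre proved that an explicit average of exponential sums over $\Lambda$ converges almost surely to $r_0+1/\beta$. We give a short, self-contained proof of this theorem, for the same statistic and all values of the parameters. In place of moment formulas for the random semigroup, we use a pathwise Taylor expansion of its trace. The linear term is Gaussian, the quadratic term converges to a constant, and one application of Cauchy's estimate disposes of all the others.
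\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Let $\Theta$ consist of the triples $\theta=(r,\beta,w)$ with $r\geq1$ an integer, $w\in(-\infty,\infty]^r$, and $\beta>0$, subject to $\beta\in\{1,2,4\}$ when $r>1$. Each $\theta\in\Theta$ specifies a stochastic Airy operator (SAO) on the half-line,
\[
\mathcal H_\theta=-\tfrac{\mathrm d^2}{\mathrm dx^2}+rx+B'(x),
\]
whose noise is the derivative of the following process $B$:
\begin{enumerate}[(1)]
\item For $r=1$, the operator acts on real functions, and $B$ is a real Brownian motion with $\E[B(1)^2]=4/\beta$.
\item For $r>1$, the operator acts on $\mathbb F^r$-valued functions, where $\mathbb F=\R,\mathbb C,\mathbb H$ for $\beta=1,2,4$, and $B$ is $\sqrt2$ times a standard self-adjoint matrix Brownian motion over $\mathbb F$. In particular, $\E|B_{ii}(1)|^2=4/\beta$ and $\E|B_{ij}(1)|^2=2$ for $i\neq j$.
\end{enumerate}
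The $i$th component satisfies the Robin condition $f_i'(0)=w_if_i(0)$ if $w_i<\infty$, and the Dirichlet condition $f_i(0)=0$ otherwise. We write $r_0$ for the number of finite $w_i$, and $\Lambda^\theta=\{\Lambda^\theta_0\leq\Lambda^\theta_1\leq\cdots\}$ for the eigenvalues of $\mathcal H_\theta$.

These operators originate in \cite{ES,RRV,BV1,BV2}, where their spectra appear as edge limits of beta-ensembles and of spiked random matrices. Gaudreau Lamarre \cite{GL} asked how much of $\theta$ can be read from one sample of $\Lambda^\theta$, and showed that $r_0+1/\beta$ can. To state the result, fix $c_1>0$, let $t_n=\e^{-c_1n}$, and for a configuration $\mathcal X=\{x_0,x_1,\ldots\}$ put
\[
\mathcal T_N(\mathcal X)=\frac12+\frac2N\sum_{n=1}^N\Bigg(\sum_{k\geq0}\e^{-t_nx_k/2}-\sqrt{\frac2\pi}\,t_n^{-3/2}\Bigg).
\]
The purpose of this paper is to give a simple proof of the following:

\begin{theorem}
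\label{thm:main}
For every $\theta\in\Theta$,
\[
\lim_{N\to\infty}\mathcal T_N(\Lambda^\theta)=r_0+1/\beta\qquad\text{almost surely}.
\]
\end{theorem}

The deterministic function $\mathcal T$ of \cite[Definition 3.2]{GL} is the limit of $\mathcal T_N$ along a fixed subsequence. Theorem \ref{thm:main} therefore contains the main result of that paper, \cite[Theorem 1.2]{GL}, which states that $\mathcal T(\Lambda^\theta)=r_0+1/\beta$ almost surely.

\subsection{Applications}

The theorem was used in \cite{GL} to recover temperatures and count critical spikes from edge limits, and to make the number rigidity of $\Lambda^\theta$ explicit. A more general trace asymptotic was used there to study the effect of adding Dirichlet components. Our proof supports each of these uses, as we explain in Section \ref{sec:applications}.

\subsection{Proof Technique}

We keep from \cite{GL} the idea of averaging the semigroup trace over a geometric sequence of small times. What changes is the analysis of the trace. In \cite{GL}, its mean is extracted from a Feynman-Kac formula for operators with matrix white noise. That formula involves the local times of a reflected Brownian bridge, a jump process tied to the self-intersections of the bridge, and combinatorial weights that depend on $\mathbb F$. Both the formula and the required covariance bound are imported from the separate paper \cite{GLmoments}.

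We use neither of these inputs. Write $A$ for the noiseless operator with its Robin conditions replaced by Neumann conditions, and $V$ for the noise. The proof consists of three observations:
\begin{enumerate}[(1)]
\item As a quadratic form, $V$ has size $\eps=O(t^{3/5})$ relative to $A+1/t$. So $\Tr\e^{-t(A+zV)}$ remains $O(t^{-3/2})$ for complex $|z|\leq1/(2\eps)$. By Cauchy's estimate, the Taylor terms of order three and higher at $z=1$ add up to $O(\eps^3t^{-3/2})=o(1)$. It suffices to carry this out for finite matrices.
\item The trace is convex in the Robin weights, and by interlacing it changes by at most $r+o(1)$ when they change, however large the change is. A convex function with this property must flatten as $t\to0^+$, so the weights can be set to zero.
\item The linear Taylor term is a Wiener integral, and the quadratic term is a weighted sum of squares of Wiener integrals. Both are controlled by the diagonal of the deterministic heat kernel of $A$.
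\end{enumerate}
The outcome is that, almost surely as $t\to0^+$,
\begin{equation}
\label{eq:SAO}
\sum_{k\geq0}\e^{-t\Lambda^\theta_k/2}=\sqrt{\frac2\pi}\,t^{-3/2}+\frac12\Big(r_0+\frac1\beta\Big)-\frac14+\mathcal G_t+o(1),
\end{equation}
where $\mathcal G$ is a centered Gaussian process whose correlations decay exponentially in $\log t$.

The individual tools are classical. Our form bound adapts the splitting of Brownian motion into a regularized part and a remainder used by Ram\'irez, Rider, and Vir\'ag \cite{RRV}; we regularize at scale $\sqrt t$. Analyticity of the trace in a coupling constant belongs to the theory of Gibbs semigroups \cite{ANB,Zagrebnov}. The bound for complex $z$ in Lemma \ref{lem:matrix} is a version of the known inequality $|\Tr\e^X|\leq\Tr\e^{(X+X^*)/2}$; see \cite[Section IX.3]{Bhatia}. Perturbation series for heat traces with bounded, nonsmooth potentials are analyzed in \cite{SZ}, and a Gaussian first-order correction for individual eigenvalues with white noise on an interval is obtained in \cite{DJY}.

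Several recent works treat related scalar problems. For $\theta=(1,\beta,\infty)$, Gorin and Zhang \cite[Section 5]{GZ} expand the mean of the trace using Brownian excursions, and Nikeghbali \cite{Nikeghbali} finds the constant $\frac1{2\beta}-\frac14$ in the mean counting function. Djellouli and Gaudreau Lamarre \cite{DGL} use local times to prove sharp trace covariance bounds for scalar operators on $\R$ and $\R^2$.

\subsection{Questions of Scope}

The expansion \eqref{eq:SAO} holds pathwise, and its general form (Theorem \ref{thm:trace}) allows arbitrary correlations between the entries of the noise. We make no claim about moments of the error term. Thus we bypass the mean and covariance estimates of \cite[Theorem 3.1]{GL} and do not reprove them. The averaging in $\mathcal T_N$ cannot be dropped, since the variance of $\mathcal G_t$ tends to $1/(2\pi\beta)$; see Remark \ref{rem:variance}.

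\subsection{Organization}

Section \ref{sec:applications} revisits the applications. Section \ref{sec:proof} contains the entire proof and does not depend on Section \ref{sec:applications}.

\section{Applications}
\label{sec:applications}

The conclusions in this section are due to \cite[Section 2]{GL}. We only indicate how they follow from the statements proved here.

\subsection{Temperatures and Critical Spikes}

The Gaussian beta-ensemble has edge limit $\Lambda^{(1,\beta,\infty)}$ \cite{RRV}, for which Theorem \ref{thm:main} returns $1/\beta$. For the spiked Gaussian and Wishart models of \cite{BV1,BV2}, the edge limit is $\Lambda^\theta$ with $\beta$ known and $r_0$ equal to the number of spikes in the critical window, so the theorem returns that number. In general, spectra with different values of $r_0+1/\beta$ have mutually singular laws.

\subsection{Rigidity}

The number of points of $\Lambda^\theta$ in a bounded Borel set $E$ is known to be a function of the points outside $E$; see \cite{GLmoments} and its references. Deleting one point $x$ lowers $\mathcal T_N$ by $\frac2N\sum_{n\leq N}\e^{-t_nx/2}$, which tends to $2$. Hence this function is given, almost surely, by
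\[
|\Lambda^\theta\cap E|=\tfrac12\Big(r_0+1/\beta-\lim_{N\to\infty}\mathcal T_N(\Lambda^\theta\setminus E)\Big).
\]

\subsection{Adding Dirichlet Components}

Replace the potential $rx$ by $ax$, and give the diagonal and off-diagonal entries of $B(1)$ variances $\sigma^2$ and $\tau^2$. Theorem \ref{thm:trace} and the argument of Section \ref{sec:recovery} show that the law of the spectrum determines
\[
\frac ra\qquad\text{and}\qquad\frac{2r_0-r}4+\frac ra\cdot\frac{\sigma^2+(r-1)\tau^2}8.
\]
Two such operators with the same $r_0,\sigma,\tau$ and different $r$ can thus have equal spectral laws only if $a=r\tau^2/2$ for both. The SAOs satisfy this relation, with $\tau^2=2$.

\section{Trace Asymptotics}
\label{sec:proof}

A single statement about real operators covers all cases. Fix an integer $d\geq1$, a slope $a>0$, and $w\in(-\infty,\infty]^d$, and let $d_0$ be the number of finite $w_i$. Let $B$ be a centered Brownian motion in the real symmetric $d\times d$ matrices, with $B(0)=0$ and any covariance between entries. Put
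\[
v_{ij}=\E\big[B_{ij}(1)^2\big],\qquad v=\sum_{i,j=1}^dv_{ij}.
\]
Let $H=-\frac{\mathrm d^2}{\mathrm dx^2}+ax+B'(x)$ on $L^2([0,\infty),\R^d)$, with boundary conditions given by $w$. Its construction is recalled in Section \ref{sec:form}. Below, $C$ denotes deterministic constants that depend only on these data, and $\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}
\label{thm:trace}
There is a centered Gaussian process $(G_t)_{0<t\leq1}$ satisfying
\begin{equation}
\label{eq:cov}
\big|\E[G_sG_t]\big|\leq C\frac{\sqrt{st}}{s+t}
\end{equation}
such that, almost surely as $t\to0^+$,
\begin{equation}
\label{eq:trace}
\Tr\e^{-tH}=\frac{d}{2a\sqrt\pi}\,t^{-3/2}+\frac{2d_0-d}4+\frac v{8a}+G_t+o(1).
\end{equation}
\end{theorem}

We first deduce Theorem \ref{thm:main}, and then prove Theorem \ref{thm:trace} in Sections \ref{sec:form}--\ref{sec:kernel}.

\subsection{Proof of Theorem \ref{thm:main}}
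\label{sec:recovery}

Let $m=1$ if $r=1$. If $r>1$, let $m=\beta$ and identify $\mathbb F^r$ with $\R^{mr}$. Under this identification, self-adjoint matrices become real symmetric, and the multiplicity of each eigenvalue of $\mathcal H_\theta$ is multiplied by $m$. An entry $q\in\mathbb F$ becomes $|q|$ times an orthogonal $m\times m$ block, whose squared entries add up to $m|q|^2$. So $m\sum_k\e^{-t\Lambda_k^\theta}=\Tr\e^{-tH}$, where $H$ has parameters
\[
d=mr,\qquad d_0=mr_0,\qquad a=r,\qquad v=m\big(4r/\beta+2r(r-1)\big).
\]
Apply \eqref{eq:trace} at time $t/2$ and divide by $m$. Since
\[
\frac{2r_0-r}4+\frac1{2\beta}+\frac{r-1}4=\frac12\Big(r_0+\frac1\beta\Big)-\frac14,
\]
we obtain \eqref{eq:SAO} with $\mathcal G_t=G_{t/2}/m$. Consequently, almost surely,
\[
\mathcal T_N(\Lambda^\theta)=r_0+1/\beta+2S_N+o(1),\qquad S_N=\frac1N\sum_{n=1}^N\mathcal G_{t_n}.
\]
By \eqref{eq:cov}, $|\E[\mathcal G_{t_n}\mathcal G_{t_{n'}}]|\leq C\e^{-c_1|n-n'|/2}$, so the centered Gaussian variable $S_N$ has variance $O(1/N)$. Hence $\sum_N\E[S_N^4]<\infty$, and $S_N\to0$ almost surely.\qed

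\subsection{Proof of Theorem \ref{thm:trace}, Step 1. The Size of the Noise}
\label{sec:form}

As in \cite{RRV,BV1,BV2}, the operator is defined by its quadratic form, with the noise integrated by parts.

\begin{definition}
Let $\mathcal D$ be the space of $f\in H^1([0,\infty),\R^d)$ such that $\int_0^\infty x|f|^2\dd x<\infty$ and $f_i(0)=0$ whenever $w_i=\infty$. For $f\in\mathcal D$, let
\[
A[f]=\int_0^\infty\big(|f'|^2+ax|f|^2\big)\dd x,\qquad P[f]=\sum_{i:\,w_i<\infty}w_if_i(0)^2.
\]
We give $\mathcal D$ the norm $(A[f]+\|f\|^2)^{1/2}$. On the dense subspace of compactly supported functions, let
\[
V[f]=-2\int_0^\infty f'\cdot Bf\dd x.
\]
\end{definition}

\begin{lemma}
\label{lem:form}
Almost surely, $V$ extends continuously to $\mathcal D$, and there is a random $K\in(0,\infty)$ such that
\begin{equation}
\label{eq:form}
t|V[f]|\leq Kt^{3/5}\big(tA[f]+\|f\|^2\big)\qquad\text{for all }f\in\mathcal D,\ t\in(0,1].
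\end{equation}
\end{lemma}

\begin{proof}
For integers $n\geq0$, let $K_n$ be the $\frac25$-H\"older constant of $B$ on $[n,n+2]$, in operator norm. These variables are identically distributed, and all their moments are finite by Kolmogorov's continuity theorem. By Borel-Cantelli, $K_*=\sup_nK_n(1+n)^{-1/10}$ is almost surely finite.

Let $\bar B$ be the linear interpolation of $B$ between the multiples of $\sqrt t$. The interpolation interval containing $x$ lies in $[n,n+2]$ for some $n\leq x$. Hence the matrices $B(x)-\bar B(x)$ and $\sqrt t\,\bar B'(x)$ both have norm at most
\[
K_*(1+x)^{1/10}t^{1/5}\leq K_*t^{1/10}\sqrt{1+tx}.
\]
For compactly supported $f\in\mathcal D$, integration by parts and $\bar B(0)=0$ give
\[
V[f]=\int_0^\infty f\cdot\bar B'f\dd x-2\int_0^\infty f'\cdot(B-\bar B)f\dd x.
\]
Therefore
\begin{align*}
t|V[f]|&\leq K_*t^{3/5}\int_0^\infty\sqrt{1+tx}\,\big(|f|^2+2\sqrt t\,|f||f'|\big)\dd x\\
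&\leq K_*t^{3/5}\int_0^\infty\big(2(1+tx)|f|^2+t|f'|^2\big)\dd x.
\end{align*}
This proves \eqref{eq:form} on a dense subspace, and the lemma follows.
\end{proof}

We work on the event of Lemma \ref{lem:form}. For $\gamma\in\R$, let $H_\gamma=A+V+\gamma P$. By \eqref{eq:form} and $|f(0)|^2\leq2\|f\|\|f'\|$, the form $V+\gamma P$ is bounded in absolute value by $\frac12A[f]$ plus a multiple of $\|f\|^2$. Since $A$ is closed and nonnegative, the KLMN theorem \cite[Theorem X.17]{RS} shows that $H_\gamma$ is the closed form of a self-adjoint operator, which is bounded below by $\frac12A$ minus a constant. We use the same symbols for forms and their operators. By definition, $H=H_1$.

The operator $A$ is a direct sum of $d$ scalar Airy operators $-\frac{\mathrm d^2}{\mathrm dx^2}+ax$, of which $d_0$ have Neumann conditions and the rest have Dirichlet conditions. Choose an orthonormal eigenbasis $(e_k)_{k\geq0}$ of $A$, with eigenvalues $\lambda_k>0$, such that each $e_k$ has a single nonzero component $\phi_k$. Let $I_i$ be the set of $k$ for which this is the $i$th component. The heat kernel of the $i$th summand has diagonal
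\[
\rho^i_t(x)=\sum_{k\in I_i}\e^{-t\lambda_k}\phi_k(x)^2.
\]
We need three facts about this deterministic function. They are proved in Section \ref{sec:kernel}.

\begin{proposition}
\label{prop:kernel}
For $t\in(0,1]$ and $x\geq0$,
\begin{equation}
\label{eq:k1}
\rho^i_t(x)\leq Ct^{-1/2}\e^{-atx}.
\end{equation}
Moreover, as $t\to0^+$,
\begin{gather}
\label{eq:k2}
\sqrt{4\pi t}\,\rho^i_t(y/t)\to\e^{-ay}\qquad\text{for every }y>0,\\
\label{eq:k3}
\int_0^\infty\rho^i_t(x)\dd x=\frac{t^{-3/2}}{2a\sqrt\pi}\pm\frac14+o(1),
\end{gather}
where the sign is $+$ if $w_i<\infty$ and $-$ if $w_i=\infty$.
\end{proposition}

Summing \eqref{eq:k3} over $i$ gives
\begin{equation}
\label{eq:zeroth}
\Tr\e^{-tA}=\frac d{2a\sqrt\pi}\,t^{-3/2}+\frac{2d_0-d}4+o(1).
\end{equation}
By comparison with $\frac12A$ and the min-max principle \cite[Section XIII.1]{RS}, the spectrum of $H_\gamma$ consists of the eigenvalues
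\begin{equation}
\label{eq:minmax}
\mu_k(\gamma)=\min_{\substack{E\subset\mathcal D\\ \dim E=k+1}}\ \max_{\substack{f\in E\\ \|f\|=1}}H_\gamma[f],\qquad k\geq0,
\end{equation}
and $Z_t(\gamma)=\Tr\e^{-tH_\gamma}$ is finite. Let $H^{(n)}_\gamma$ be the $n\times n$ matrix of the form $H_\gamma$ on the span of $e_0,\ldots,e_{n-1}$. These spans increase to a dense subspace of $\mathcal D$, and the form is continuous on $\mathcal D$. By \eqref{eq:minmax}, the $k$th eigenvalue of $H_\gamma^{(n)}$ decreases to $\mu_k(\gamma)$. Monotone convergence then gives
\begin{equation}
\label{eq:truncation}
Z_t(\gamma)=\lim_{n\to\infty}\Tr\e^{-tH^{(n)}_\gamma}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:trace}, Step 2. Taylor Expansion}

For real symmetric $n\times n$ matrices $X$ and $Y$, consider the entire function $F(z)=\Tr\e^{-X-zY}$. Duhamel's formula gives
\begin{equation}
\label{eq:derivatives}
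\begin{split}
F'(z)&=-\Tr\big[Y\e^{-X-zY}\big],\\
F''(z)&=\int_0^1\Tr\big[Y\e^{-u(X+zY)}Y\e^{-(1-u)(X+zY)}\big]\dd u.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:matrix}
If $0<\eps\leq\frac14$ and $-\eps(X+1)\leq Y\leq\eps(X+1)$, then
\[
\big|F(1)-F(0)-F'(0)-\tfrac12F''(0)\big|\leq32\,\eps^3\Tr\e^{-X/2}.
\]
\end{lemma}

\begin{proof}
Let $|z|=1/(2\eps)$, and take an orthonormal basis $(\xi_j)$ of $\mathbb C^n$ in which $X+zY$ is triangular. The eigenvalues of this matrix are the numbers $\xi_j^*(X+zY)\xi_j$. By hypothesis, their real parts are at least $\frac12(\xi_j^*X\xi_j-1)$. Thus, by Jensen's inequality,
\[
|F(z)|\leq\e^{1/2}\sum_j\e^{-\xi_j^*X\xi_j/2}\leq2\sum_j\xi_j^*\e^{-X/2}\xi_j=2\Tr\e^{-X/2}.
\]
Cauchy's estimate now yields $|F^{(p)}(0)|/p!\leq2(2\eps)^p\Tr\e^{-X/2}$. Sum over $p\geq3$.
\end{proof}

Let $V_{kl}$ be the value at $(e_k,e_l)$ of the symmetric bilinear form associated with $V$. Define
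\[
G_t=-t\sum_k\e^{-t\lambda_k}V_{kk},\qquad Q_t=\sum_{k,l}c_{kl}V_{kl}^2,\qquad c_{kl}=\frac{t^2}2\int_0^1\e^{-ut\lambda_k-(1-u)t\lambda_l}\dd u.
\]
The first series converges absolutely, as $|V_{kk}|\leq K(\lambda_k+1)$, and the second has nonnegative terms. Take
\[
X=t\,\mathrm{diag}(\lambda_0,\ldots,\lambda_{n-1}),\qquad Y=t\,(V_{kl})_{k,l<n},\qquad\eps=Kt^{3/5}.
\]
By \eqref{eq:form}, Lemma \ref{lem:matrix} applies for all $n$ as soon as $Kt^{3/5}\leq\frac14$. By \eqref{eq:derivatives}, $F'(0)$ and $\frac12F''(0)$ are the partial sums of $G_t$ and $Q_t$ over indices less than $n$. Letting $n\to\infty$ and using \eqref{eq:truncation} and \eqref{eq:zeroth}, we obtain, almost surely as $t\to0^+$,
\begin{equation}
\label{eq:taylor}
\big|Z_t(0)-\Tr\e^{-tA}-G_t-Q_t\big|\leq32K^3t^{9/5}\Tr\e^{-tA/2}=O(t^{3/10}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:trace}, Step 3. The Robin Weights}

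Every subspace of $\mathcal D$ of dimension $k+d+1$ contains a subspace of dimension $k+1$ on which $f(0)=0$, and there $H_\gamma[f]=H_0[f]$. By \eqref{eq:minmax}, $\mu_{k+d}(\gamma)\geq\mu_k(0)$. Therefore
\[
Z_t(\gamma)-Z_t(0)\leq d\,\e^{-t\mu_0(\gamma)},
\]
and the right side tends to $d$ as $t\to0^+$, for each fixed $\gamma$.

For real $z$, the integrand in \eqref{eq:derivatives} is the trace of a product of two positive semidefinite matrices, so $F''(z)\geq0$. By \eqref{eq:truncation}, $Z_t$ is then a pointwise limit of convex functions of $\gamma$. Hence, for every $L\geq1$,
\[
-\frac{Z_t(-L)-Z_t(0)}L\leq Z_t(1)-Z_t(0)\leq\frac{Z_t(L)-Z_t(0)}L.
\]
It follows that $\limsup_{t\to0^+}|Z_t(1)-Z_t(0)|\leq d/L$. Since $L$ is arbitrary,
\begin{equation}
\label{eq:robin}
\Tr\e^{-tH}=Z_t(0)+o(1)\qquad\text{almost surely}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:trace}, Step 4. The Two Random Terms}

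Each $\phi_k$ is a shifted and rescaled Airy function, so $\phi_k$ and $\phi_k'$ decay exponentially, whereas $B$ grows at most linearly. The integral formula for $V$ thus extends to the $e_k$ by a cutoff. It identifies the matrix entries as Wiener integrals:
\begin{equation}
\label{eq:entries}
V_{kl}=-\int_0^\infty(\phi_k\phi_l)'B_{ij}\dd x=\int_0^\infty\phi_k\phi_l\dd B_{ij},\qquad k\in I_i,\ l\in I_j.
\end{equation}

\subsubsection{The Linear Term}

The series defining $\rho^i_t$ has nonnegative terms, so it converges in $L^2$ by \eqref{eq:k1}. Hence \eqref{eq:entries} gives
\begin{equation}
\label{eq:G}
G_t=-t\sum_{i=1}^d\int_0^\infty\rho^i_t\dd B_{ii}.
\end{equation}
This is a centered Gaussian process. The It\^o isometry and \eqref{eq:k1} give
\[
\big|\E[G_sG_t]\big|\leq C\sqrt{st}\int_0^\infty\e^{-a(s+t)x}\dd x,
\]
which is \eqref{eq:cov}.

\subsubsection{The Quadratic Term}

Fix $i$ and $j$. In this subsection, the pairs $(k,l)$ and $(k',l')$ range over $I_i\times I_j$, and $Q^{ij}_t=\sum_{k,l}c_{kl}V_{kl}^2$ is the corresponding part of $Q_t$. All summands below are nonnegative, which justifies exchanging sums and integrals.

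By \eqref{eq:entries} and the substitution $x=y/t$,
\[
\E[Q^{ij}_t]=v_{ij}\sum_{k,l}c_{kl}\|\phi_k\phi_l\|^2=\frac{v_{ij}}2\int_0^1\!\!\int_0^\infty t\,\rho^i_{ut}(y/t)\,\rho^j_{(1-u)t}(y/t)\dd y\dd u.
\]
By \eqref{eq:k1}, the integrand is at most $C\e^{-ay}/\sqrt{u(1-u)}$. Applying \eqref{eq:k2} at the times $ut$ and $(1-u)t$, we get by dominated convergence that
\begin{equation}
\label{eq:mean}
\lim_{t\to0^+}\E[Q^{ij}_t]=\frac{v_{ij}}2\int_0^1\frac{\mathrm du}{4\pi\sqrt{u(1-u)}}\int_0^\infty\e^{-ay}\dd y=\frac{v_{ij}}{8a}.
\end{equation}

To bound the variance, note that $c_{kl}\leq\frac{t^2}4(\e^{-t\lambda_k}+\e^{-t\lambda_l})$ by convexity. Both $(\phi_k)_{k\in I_i}$ and $(\phi_l)_{l\in I_j}$ are orthonormal bases of $L^2[0,\infty)$. So for any $h$ in this space, Parseval's identity and \eqref{eq:k1} give
\[
\sum_{k,l}c_{kl}\langle\phi_k\phi_l,h\rangle^2\leq\frac{t^2}4\int_0^\infty(\rho^i_t+\rho^j_t)\,h^2\dd x\leq Ct^{3/2}\|h\|^2.
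\]
Centered jointly Gaussian variables satisfy $\mathbf{Cov}[\xi^2,\eta^2]=2\E[\xi\eta]^2$. Taking $h=\phi_{k'}\phi_{l'}$ above, we find
\[
\mathbf{Var}[Q^{ij}_t]=2v_{ij}^2\sum_{k',l'}c_{k'l'}\sum_{k,l}c_{kl}\langle\phi_k\phi_l,\phi_{k'}\phi_{l'}\rangle^2\leq Ct^{3/2}\,\E[Q^{ij}_t]=O(t^{3/2}).
\]
These variances are summable along $t=1/n$. Together with \eqref{eq:mean}, this shows that $Q^{ij}_{1/n}\to v_{ij}/(8a)$ almost surely. Since $t^{-2}Q^{ij}_t$ is nonincreasing in $t$ and $n/(n+1)\to1$, the same limit holds as $t\to0^+$. Summing over $i$ and $j$,
\begin{equation}
\label{eq:Q}
\lim_{t\to0^+}Q_t=\frac v{8a}\qquad\text{almost surely}.
\end{equation}

\subsubsection{Summary}

Inserting \eqref{eq:zeroth} and \eqref{eq:Q} into \eqref{eq:taylor}, and then applying \eqref{eq:robin}, proves \eqref{eq:trace}. Only Proposition \ref{prop:kernel} remains to be checked.

\begin{remark}
\label{rem:variance}
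By \eqref{eq:k1} and \eqref{eq:k2}, $t^2\langle\rho^i_t,\rho^j_t\rangle\to1/(8\pi a)$. So \eqref{eq:G} gives $\E[G_t^2]\to\E[(\Tr B(1))^2]/(8\pi a)$. In the setting of Section \ref{sec:recovery}, $\E[(\Tr B(1))^2]=4m^2r/\beta$, whence $\E[\mathcal G_t^2]\to1/(2\pi\beta)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:trace}, Step 5. The Airy Heat Kernel}
\label{sec:kernel}

We prove Proposition \ref{prop:kernel} by the method of images, which also accounts for the terms $\pm\frac14$ in \cite{GL}. Let $q_t$ be the heat kernel of $-\frac{\mathrm d^2}{\mathrm dx^2}+a|x|$ on $\R$. The even and odd eigenfunctions of this operator restrict to the Neumann and Dirichlet eigenfunctions on the half-line, up to a factor $\sqrt2$. Hence $\rho^i_t$ is one of the two nonnegative functions
\begin{equation}
\label{eq:images}
q_t(x,x)\pm q_t(x,-x),\qquad x\geq0,
\end{equation}
with the same sign as in \eqref{eq:k3}. In particular, $\rho^i_t(x)\leq2q_t(x,x)$.

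Let $b$ be a standard Brownian bridge on $[0,1]$. The classical Feynman-Kac formula for a continuous nonnegative potential \cite[Section 6]{Simon} reads
\[
q_t(x,y)=\frac{\e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}\,\E\exp\Big(-at\int_0^1\big|x+u(y-x)+\sqrt{2t}\,b_u\big|\dd u\Big).
\]
First take $y=-x$. The expectation is at most $1$, and it tends to $1$ as $t\to0^+$ when $x=z\sqrt t$ with $z$ fixed. Thus
\begin{equation}
\label{eq:antidiagonal}
0\leq q_t(x,-x)\leq\frac{\e^{-x^2/t}}{\sqrt{4\pi t}},\qquad\int_0^\infty q_t(x,-x)\dd x\to\int_0^\infty\frac{\e^{-z^2}}{\sqrt{4\pi}}\dd z=\frac14.
\end{equation}

Next take $y=x$. The exponent in the expectation equals $-atx-at^{3/2}J(x/\sqrt t)$, where
\[
J(z)=\int_0^1\big(|z+\sqrt2\,b_u|-z\big)\dd u,\qquad z\geq0.
\]
We have $|J(z)|\leq\sqrt2\max|b|$, and this bound has finite exponential moments of all orders. As $z\to\infty$, $J(z)$ converges to the centered variable $\sqrt2\int_0^1b_u\dd u$. So $g(z)=\E[J(z)]$ is bounded and vanishes at infinity. Expanding the exponential gives
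\begin{equation}
\label{eq:diagonal}
q_t(x,x)=\frac{\e^{-atx}}{\sqrt{4\pi t}}\Big(1-at^{3/2}g(x/\sqrt t)+O(t^3)\Big),
\end{equation}
uniformly in $x\geq0$ and $t\in(0,1]$.

The claims \eqref{eq:k1} and \eqref{eq:k2} now follow from \eqref{eq:images}--\eqref{eq:diagonal}. Finally, substituting $x=y/t$ in \eqref{eq:diagonal},
\[
\int_0^\infty q_t(x,x)\dd x=\frac{t^{-3/2}}{2a\sqrt\pi}-\frac a{2\sqrt\pi}\int_0^\infty\e^{-ay}g(yt^{-3/2})\dd y+O(t^{3/2}).
\]
The integral on the right tends to zero by dominated convergence. With \eqref{eq:antidiagonal}, this gives \eqref{eq:k3}. Proposition \ref{prop:kernel} is proved, and with it Theorems \ref{thm:trace} and \ref{thm:main}.\qed

\end{document}
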